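\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf\large Periodic and chaotic attractors below the Hopf threshold\\ in the delayed diffusive logistic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the delayed logistic equation with diffusion for delays below the first Hopf value, where the positive steady state is linearly stable. Without diffusion the steady state is then globally attractive, as Wright conjectured. We prove that this fails for the Dirichlet problem with constant coefficients on suitable smooth domains in every dimension $n\ge2$. It also fails for a suitable growth rate $m(x)$ on every smooth bounded domain, intervals included. For $n\ge2$, every flow on a closed manifold can be approximated on an attractor that coexists with the stable steady state. In particular, the equation has chaotic attractors.
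\end{abstract}

\section{Introduction}

Seventy years of work have produced a detailed picture of Hutchinson's equation $\dot u=\la u(t)[1-u(t-\tau)]$. Wright \cite{Wright} conjectured that $u=1$ attracts all positive solutions for as long as it is linearly stable, and van den Berg and Jaquette \cite{BJ} completed the proof. Beyond the threshold $\la\tau=\pi/2$ the slowly oscillating periodic solution is unique \cite{Jaq}, and the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell \cite{MS} excludes chaos. Much less is known when the population diffuses. Under no-flux boundary conditions the homogeneous oscillation can lose its stability \cite{Memory,Morita}, and chaos has been observed numerically \cite{GKR}. For a habitat with a hostile boundary the standard model is
\begin{equation}\label{const}
\begin{cases}
u_t=\Delta u+\la u(x,t)\,[1-u(x,t-\tau)],&x\in\Omega,\ t>0,\\
u=0,&x\in\partial\Omega,\ t>0.
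\end{cases}
\end{equation}
Busenberg and Huang \cite{BH} found a Hopf bifurcation from its positive steady state when $\la$ is close to the principal eigenvalue; see also \cite{SWS}.

Chen, Lou and Wei \cite{CLW} extended this theory to heterogeneous habitats with advection. Without advection their model is
\begin{equation}\label{het}
u_t=\Delta u+u(x,t)\,[m(x)-u(x,t-\tau)],\qquad x\in D,\ t>0,
\end{equation}
with the Dirichlet or the no-flux boundary condition. Note that $\la u$ solves \eqref{het} in $\Omega$ with $m\equiv\la$ when $u$ solves \eqref{const}. The method of \cite{BH,CLW} is to measure the population, the frequency and $1/\tau$ in units of the distance to the principal eigenvalue. The symmetry of the dispersal operator bounds the rescaled frequencies, and the problem converges to that for Hutchinson's equation. In this regime the first Hopf bifurcation is supercritical, as it is without diffusion.

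A positive steady state $u_*$ of \eqref{het} is unique if it exists \cite{CC}. Its characteristic roots are the numbers $\mu$ for which
\begin{equation}\label{char}
\Delta\psi+(m-u_*)\psi-e^{-\mu\tau}u_*\psi=\mu\psi
\end{equation}
has a nonzero solution satisfying the boundary condition. The \emph{first Hopf value} $\tau_0$ is the least delay for which some root has $\re\mu\ge0$. Global convergence to $u_*$ is known for sufficiently small delays \cite{Fr93}, and for all delays if a dominant instantaneous term is added \cite{Huang}. For large delays and $n\ge2$ there can be unbounded solutions \cite{Fr92,Luck}. To our knowledge, two basic questions have remained open. The first is the counterpart of Wright's conjecture: does $u_*$ attract all positive solutions whenever $\tau<\tau_0$? The second is whether \eqref{const} can have a chaotic attractor at all.

We answer both. In every dimension $n\ge2$ there is a smooth domain on which \eqref{const} has a stable positive periodic solution for some $\tau<\tau_0$. The same holds for \eqref{het}, with a suitable smooth $m$, on any given domain of dimension $n\ge1$ (Theorem \ref{Tper}). For $n\ge2$ the periodic orbit can be replaced by an attracting manifold $M\times S^1$, where $M$ is any closed manifold and the dynamics on $M$ approximates any given flow (Theorem \ref{Tall}). Thus chaotic attractors exist, even below the first Hopf value.

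We use the scaling of \cite{BH,CLW} in a habitat where many eigenvalues lie close to the principal one. The limit is then a patch model instead of a single Hutchinson equation, and every symmetric patch model with a planar graph arises in this way. A Hopf bifurcation in many patches at once leads to a network of cubic oscillators, which we show to be universal.

Several ingredients have precedents. Delayed logistic patch models were studied in \cite{LL}, and the use of a domain to imitate a graph goes back to \cite{CdV}. Lou and Xin \cite{LX} recently used a double well to produce a Hopf bifurcation in a predator--prey system. Bistability of diffusively coupled oscillators appears in \cite{AEK}, and chaos in such networks in \cite{NPQT}. The realization of vector fields on invariant manifolds of parabolic equations is due to Pol\'a\v cik and others \cite{DP,Pol}, and the use of quadratic systems with fast variables follows Vakulenko \cite{Vak}. In these realization results the nonlinearity or the coefficients are at one's disposal, whereas in \eqref{const} only $\Omega$, $\la$ and $\tau$ are.

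Section 2 transfers stability and attractors from patch models to \eqref{const} and \eqref{het}. Section 3 treats the Hopf bifurcation in the patch model and gives the periodic counterexample. Section 4 deals with arbitrary dynamics. Everywhere below, $D\subset\R^n$ is a given bounded connected smooth domain, and either boundary condition may be fixed for \eqref{het}. A \emph{perforation} of $D$ is a domain obtained by removing finitely many disjoint closed balls from $D$. A matrix is \emph{Hurwitz} if its eigenvalues have negative real parts. We write $\|\cdot\|_{q\to p}$ for the operator norm from $L^q(D)$ to $L^p(D)$.

\section{Reduction near the principal eigenvalue}

Let $\Psi$ be a smooth map in a Banach space $E$, and let $\cM$ be a compact connected $C^2$ submanifold without boundary on which $\Psi$ is a diffeomorphism. We call $\cM$ \emph{normally attracting} if, for some $k\ge1$ and all $x\in\cM$, the map induced by $D\Psi^k(x)$ on $E/T_x\cM$ has norm less than
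\[
\min\bigl\{1,\ \|(D\Psi^k(x)|_{T_x\cM})^{-1}\|^{-2}\bigr\}.
\]
A linearly stable fixed point is the case $\dim\cM=0$. We use the standard persistence theorem, proved by the graph transform in \cite{HPS} and, for noninvertible maps in Banach spaces, in \cite{BLZ1,BLZ2}.

\begin{lemma}\label{pers}
Let $\cM$ be normally attracting for $\Psi$, and let smooth maps $\Psi_\nu$ converge to $\Psi$ in $C^1$ on a neighbourhood of $\cM$. For large $\nu$, the map $\Psi_\nu$ has a normally attracting manifold $\cM_\nu$, and $\cM_\nu\to\cM$ in $C^1$. This manifold attracts a fixed neighbourhood of $\cM$ uniformly and exponentially, and $\Psi_\nu^k(\cM)\to\cM_\nu$ in the Hausdorff distance as $k\to\infty$.
\end{lemma}

Fix a closed connected manifold $\Sigma$ and a $C^1$-open set $\cG$ of its diffeomorphisms. We say that $\Psi$ \emph{carries $\cG$ on $\cM$} if $\cM$ is normally attracting and $\Psi|_\cM$ is $C^1$-conjugate to an element of $\cG$. By Lemma \ref{pers}, this property survives $C^1$-small perturbations.

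Consider the patch model
\begin{equation}\label{patch}
\rho_j\dot\xi_j=\sum_kc_{jk}(\xi_k-\xi_j)+\rho_jb_j\,\xi_j\,[1-\xi_j(t-1)],
\end{equation}
with finitely many patches, where $\rho_j,b_j>0$, $c_{jk}=c_{kj}\ge0$ and $c_{jj}=0$. Its graph has an edge $jk$ when $c_{jk}>0$. In this section we assume that the graph is planar, and that it is a path if $n=1$. In the variables $y_j=\sqrt{\rho_j}\,\xi_j$ the model reads
\begin{equation}\label{patchy}
\dot y_j=-(Hy)_j-\frac{b_j}{\sqrt{\rho_j}}\,y_j\,y_j(t-1),
\end{equation}
where $H_{jk}=-c_{jk}/\sqrt{\rho_j\rho_k}$ for $j\ne k$ and $H_{jj}=\rho_j^{-1}\sum_kc_{jk}-b_j$. Multiplying all $\rho_j$ and $c_{jk}$ by a common positive factor changes neither \eqref{patch} nor $H$.

Our first task is to make $H$ the rescaled bottom of the spectrum of an elliptic operator. If a self-adjoint operator acts in a closed subspace of $L^2(D)$, its resolvent and its semigroup are extended by zero on the orthogonal complement.

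\begin{lemma}\label{ops}
For a suitable choice of the common factor there are $\la_*>0$ and bounded nonnegative functions $\phi_j$, supported in disjoint open sets, with
\begin{equation}\label{cube}
\int_D\phi_j^2\,dx=1,\qquad\int_D\phi_j^3\,dx=\frac{b_j}{\sqrt{\rho_j}},
\end{equation}
such that the following holds. Let $\Pi$ be the orthogonal projection onto their span, and let $H$ act there in the basis $(\phi_j)$. Then there are $\Lambda>0$, $\ep_\nu\to0$ and operators $B_\nu$ such that $\cA_\nu=(B_\nu-\la_*)/\ep_\nu$ satisfies
\begin{equation}\label{res}
\cA_\nu+\Lambda\ge1,\qquad\|(\cA_\nu+\Lambda)^{-1}-(H+\Lambda)^{-1}\Pi\|_{2\to2}\to0.
\end{equation}
One can take $B_\nu=-\Delta+W_\nu$ in $D$, with $0\le W_\nu\in C^\infty(\overline D)$ and the chosen boundary condition. If $n\ge2$, one can also take for $B_\nu$ the operator $-\Delta$ with the Dirichlet condition in a perforation of $D$.
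\end{lemma}

\begin{proof}
\emph{Step 1.} Draw the graph inside $D$ without crossings, and thicken each vertex together with its half-edges to a smooth domain $D_j\Subset D$. We choose the $D_j$ disjoint, so that $\Gamma_e=\overline D_j\cap\overline D_k$ is a flat $(n-1)$-dimensional disc for each edge $e=jk$. The discs are disjoint, and the closures have no other contacts.

Fix $x_j\in D_j$. The positive $L^2$-normalized principal Dirichlet eigenfunction of $-\Delta+s|x-x_j|^2$ in $D_j$ depends continuously on $s\ge0$ and concentrates at $x_j$ as $s\to\infty$. Hence the integral of its cube takes all large values. If the common factor is small, we can therefore choose $s=s_j$ so that this eigenfunction $\phi_j$, extended by zero, satisfies \eqref{cube}. Adding a constant in each $D_j$, we get a potential $V\ge1$ for which all the principal eigenvalues have the same value $\la_*$.

\emph{Step 2.} Let $\cV$ be the space of $u\in H^1(D)$ that vanish almost everywhere outside $\bigcup D_j$. For $e=jk$ let $\ell_e(y)=y_j|\nabla\phi_j|+y_k|\nabla\phi_k|$ on $\Gamma_e$, each gradient being taken from its own side. These gradients do not vanish, by Hopf's lemma. So we can choose first $\gamma_e>0$ and then $h_j\in\R$ such that
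\[
y^THy=\sum_jh_jy_j^2-\sum_e\gamma_e\|\ell_e(y)\|^2_{L^2(\Gamma_e)}.
\]
Put $h=h_j$ in $D_j$, and define on $\cV$ the forms
\[
q(u)=\int|\nabla u|^2+(V-\la_*)u^2,\qquad
Q_\ep(u)=\frac{q(u)}{\ep}+\int hu^2+\sum_e\frac{\|u\|^2_{L^2(\Gamma_e)}}{\ep^2\gamma_e}.
\]
Write $u=\sum y_j\phi_j+z$ with $\Pi z=0$. Green's formula in each $D_j$ gives
\begin{equation}\label{green}
q(u)=q(z)-2\sum_e\int_{\Gamma_e}z\,\ell_e(y).
\end{equation}
There are $K,c>0$ such that
\[
q(z)+K\sum_e\|z\|^2_{L^2(\Gamma_e)}\ge c\|z\|_2^2\qquad(z\in\cV,\ \Pi z=0).
\]
Otherwise compactness would give a nonzero $z\in\bigoplus H_0^1(D_j)$ with $\Pi z=0$ and $q(z)\le0$, contradicting the simplicity of the principal eigenvalues. Since $u=z$ on $\Gamma_e$, completing the square there yields
\begin{equation}\label{lower}
Q_\ep(u)\ge y^THy-C\ep|y|^2+\frac{c}{2\ep}\|z\|_2^2
\end{equation}
for small $\ep$. Conversely, for fixed $z\in\cV$ with $\Pi z=0$, \eqref{green} gives
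\[
\lim_{\ep\to0}Q_\ep\Bigl(\sum y_j\phi_j+\ep z\Bigr)
=y^THy+\sum_e\gamma_e^{-1}\|z-\gamma_e\ell_e(y)\|^2_{L^2(\Gamma_e)}.
\]
The traces of such $z$ are dense in $L^2(\bigcup\Gamma_e)$, so the last sum can be made arbitrarily small.

Take $\Lambda>\|H\|+2$, and let $R_\ep$ be the resolvent of $Q_\ep$ at $-\Lambda$. The function $R_\ep f$ minimizes $Q_\ep(u)+\Lambda\|u\|_2^2-2\langle f,u\rangle$. The two estimates above therefore show that $R_\ep f\to(H+\Lambda)^{-1}\Pi f$ for each $f$. Also $\|(I-\Pi)R_\ep\|_{2\to2}\to0$ by \eqref{lower}. As $R_\ep$ is self-adjoint and $\Pi$ has finite rank, the convergence holds in norm.

\emph{Step 3.} Fix a small $\ep$. The form $\ep Q_\ep+\la_*\|\cdot\|_2^2$ is the Dirichlet integral plus a nonnegative potential and nonnegative surface terms. We approximate it in three stages, on $H_0^1(D)$ or $H^1(D)$ according to the boundary condition. First replace the constraint $u\in\cV$ by a large constant potential outside $\bigcup D_j$; these forms increase to the given one. Next replace the surface integrals by averages over thin layers; these converge in norm as forms on $H^1(D)$. Finally mollify the resulting bounded potential. This gives operators $-\Delta+W$ with smooth $W\ge0$.

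For $n\ge2$ we add a fourth stage. By \cite{CM,DMM}, for each such $W$ there is a sequence of perforations of $D$ whose Dirichlet resolvents converge strongly to the Dirichlet resolvent of $-\Delta+W$.

At each stage the resolvents converge strongly, are self-adjoint, and map the unit ball of $L^2(D)$ into a fixed bounded subset of $H^1(D)$. Hence they converge in norm, and the lowest eigenvalues converge too. A diagonal choice as $\ep\to0$ gives \eqref{res}.
\end{proof}

Now take $m=\la_*-W_\nu$ in \eqref{het}, or $\la=\la_*$ in \eqref{const}, and let $\tau=1/\ep_\nu$. Write $u$, respectively $\la u$, as $\ep_\nu v(x,\ep_\nu t)$. Then
\begin{equation}\label{scaled}
v_t=-\cA_\nu v-v(t)\,v(t-1).
\end{equation}
Let $p=n+4$, $\cC=C([-1,0],L^p(D))$, $E_\nu(t)=e^{-t\cA_\nu}$ and $E_\infty(t)=e^{-tH}\Pi$. For $\nu\le\infty$ and $\chi\in\cC$, define $v$ by $v=\chi$ on $[-1,0]$ and
\begin{equation}\label{mild}
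v(t)=E_\nu(t)\chi(0)-\int_0^tE_\nu(t-s)[v(s)v(s-1)]\,ds,\qquad t>0.
\end{equation}
For a fixed $T>1$, put $\Psi_\nu\chi=v(T+\cdot)\in\cC$.

\begin{lemma}\label{conv}
The maps $\Psi_\nu$ are smooth, and $\Psi_\nu\to\Psi_\infty$ in $C^1$ on bounded subsets of $\cC$.
\end{lemma}

\begin{proof}
For $0<t\le\ep_\nu\le1$, the kernel of $E_\nu(t)$ is at most $e^{\la_*}$ times the Dirichlet or Neumann heat kernel of $D$ at time $t/\ep_\nu$. For $\ep_\nu\le t\le T$, write $E_\nu(t)=E_\nu(\ep_\nu/2)E_\nu(t-\ep_\nu)E_\nu(\ep_\nu/2)$ and use the lower bound in \eqref{res}. This gives
\begin{equation}\label{ultra}
\|E_\nu(t)\|_{1\to\infty}\le C\qquad(\ep_\nu\le t\le T).
\end{equation}
Since $n/(2p)<1/2$, it follows that
\[
\|E_\nu(t)\|_{p\to p}\le C,\qquad\|E_\nu(t)\|_{p/2\to p}\le Ct^{-1/2}\qquad(0<t\le T),
\]
uniformly in $\nu\le\infty$. By \eqref{res} and the spectral theorem, $\|E_\nu(t)-E_\infty(t)\|_{2\to2}\to0$ locally uniformly on $(0,T]$. Interpolating with \eqref{ultra} and using $p/2\ge2$, we get the same convergence in the norms $p/2\to p$ and $p\to p$.

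On each time interval of length one, \eqref{mild} is a linear Volterra equation with a weakly singular kernel. Hence $v$ exists and depends smoothly on $\chi$. Moreover, $v$ and each of its derivatives in $\chi$ are bounded on bounded sets, uniformly in $\nu$. On such a set the $L^p$ distance $d(t)$ between the solutions for $\nu$ and $\infty$ vanishes for $t\le0$ and satisfies
\[
d(t)\le e_\nu(t)+C\int_0^t(t-s)^{-1/2}[d(s)+d(s-1)]\,ds.
\]
Here $e_\nu$ is uniformly bounded and tends to zero locally uniformly on $(0,T]$. The singular Gronwall inequality gives $d\to0$ uniformly on $[T-1,T]$. The same argument applies to the first derivative in $\chi$.
\end{proof}

We impose two conditions on the patch model.
\begin{enumerate}
\item[$\mathbf{(Q_1)}$] If the delay $1$ in \eqref{patch} is replaced by any number in $[0,1]$, all characteristic roots at $\xi=\mathbf1$ have negative real parts.
\item[$\mathbf{(Q_2)}$] For some $T>1$, the time-$T$ map of \eqref{patch} carries $\cG$ on a manifold $\cM$ of positive functions, and $\mathbf1\notin\cM$.
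\end{enumerate}
We say that \eqref{const} or \eqref{het} \emph{realizes $\cG$ below the threshold} if it has a positive steady state, $\tau<\tau_0$, and its semiflow in $C([-\tau,0],L^p)$ has a compact invariant $C^1$ manifold with the following properties. It consists of positive solutions, it does not contain the steady state, and it attracts a neighbourhood exponentially. On it, the time-$t$ map is $C^1$-conjugate to an element of $\cG$ for some $t>0$.

\begin{theorem}\label{transfer}
Suppose that \eqref{patch} satisfies $\mathbf{(Q_1)}$ and $\mathbf{(Q_2)}$. Then \eqref{het} realizes $\cG$ below the threshold for some $m\in C^\infty(\overline D)$ and $\tau>0$. If $n\ge2$, so does \eqref{const} for some perforation $\Omega$ of $D$ and some $\la,\tau>0$.
\end{theorem}

\begin{proof}
The range of $\Psi_\infty$ lies in $C([-1,0],\operatorname{span}\phi_j)$. On this subspace, \eqref{cube} shows that $\Psi_\infty$ is the time-$T$ map of \eqref{patchy}. Hence $\Psi_\infty$ carries $\cG$ on $\cM$, and $v_\infty=\sum\sqrt{\rho_j}\phi_j$ is a linearly stable fixed point. By Lemmas \ref{pers} and \ref{conv}, for large $\nu$ the map $\Psi_\nu$ carries $\cG$ on a manifold $\cM_\nu$ near $\cM$ and has a fixed point $v_\nu\to v_\infty$, which is not on $\cM_\nu$. Since $\Psi_\nu$ preserves nonnegativity, the last assertion of Lemma \ref{pers} shows that $\cM_\nu$ and $v_\nu$ are nonnegative.

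Let $S^t$ be the semiflow of \eqref{scaled}. For small $t>0$, the set $S^t\cM_\nu$ is $\Psi_\nu$-invariant and lies in the neighbourhood attracted by $\cM_\nu$. Hence $S^t\cM_\nu\subset\cM_\nu$. This inclusion extends to all $t\ge0$, and it is an equality because $S^T\cM_\nu=\cM_\nu$. In the same way $v_\nu$ is a steady state. None of these solutions vanishes identically, so they are positive by the strong maximum principle. In particular, $v_\nu$ is the rescaled positive steady state. It is bounded in $L^\infty$ uniformly in $\nu$, by \eqref{ultra} and $v_\nu\le E_\nu(1)v_\nu$.

It remains to prove $\tau<\tau_0$. Suppose that, along a subsequence, there are $s_\nu\in[0,1]$, $\re\mu_\nu\ge0$ and $\|\psi_\nu\|_2=1$ with
\[
\mu_\nu\psi_\nu+\cA_\nu\psi_\nu+(1+e^{-\mu_\nu s_\nu})v_\nu\psi_\nu=0.
\]
As in \cite[Lemma 2.2]{CLW}, we take the inner product with $\psi_\nu$ and use the symmetry of $\cA_\nu$. This gives $|\im\mu_\nu|\le\|v_\nu\|_\infty$ and $\re\mu_\nu\le\Lambda$. Now
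\[
\psi_\nu=(\cA_\nu+\Lambda)^{-1}\bigl[\Lambda-\mu_\nu-(1+e^{-\mu_\nu s_\nu})v_\nu\bigr]\psi_\nu .
\]
By \eqref{res}, a subsequence of $\psi_\nu$ converges in $L^2$ to a unit vector in $\operatorname{span}\phi_j$. The limit solves the characteristic equation of \eqref{patchy} with a delay in $[0,1]$ and a root with $\re\mu\ge0$. This contradicts $\mathbf{(Q_1)}$.
\end{proof}

\section{Hopf bifurcation and bistability}

We now look for patch models that satisfy $\mathbf{(Q_1)}$ and $\mathbf{(Q_2)}$, with many patches close to the Hopf point. Put
\begin{equation}\label{kg}
\kappa=\frac1{1+i\pi/2},\qquad g=\frac{\pi}{10}(1-3i)\kappa .
\end{equation}
Then $\re g<0$. By a \emph{network} we mean a system in $\C^N$ of the form
\begin{equation}\label{net}
\theta_j\dot A_j=\sum_kS_{jk}A_k+gw_j|A_j|^2A_j,
\end{equation}
where $\theta_j>0$, $w_j\ge0$, and $S=S^T$ is a complex matrix. Its graph has an edge $jk$, $j\ne k$, when $S_{jk}\ne0$. The network is \emph{basic} if all $w_j>0$ and $S_{jk}/\kappa\ge0$ for $j\ne k$. For a network, or any other ordinary differential equation, we consider the following property.
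\begin{enumerate}
\item[$\mathbf{(P)}$] The origin is a rest point with Hurwitz linearization, and the time-one map carries $\cG$ on a manifold that does not contain the origin.
\end{enumerate}
This property survives linear changes of variables and $C^1$-small perturbations that fix the origin. It also survives the addition of fast variables, in the following sense.

\begin{lemma}\label{fast}
Consider a smooth system $\dot A=F(A,B)$, $\ep\dot B=G(A,B)$. Suppose that $G(A,h(A))=0$ for a smooth function $h$, and that $\partial_BG(A,h(A))$ is Hurwitz for all $A$. If the time-one map of $\dot A=F(A,h(A))$ carries $\cG$, then so does that of the full system for small $\ep>0$. If the reduced system has $\mathbf{(P)}$ and $h(0)=0$, then the full system has $\mathbf{(P)}$ for small $\ep>0$.
\end{lemma}

\begin{proof}
By Fenichel's theorem \cite{Fen}, over any ball there is a slow manifold that attracts at a rate of order $1/\ep$. The vector field on it converges in $C^1$ to $F(A,h(A))$, so Lemma \ref{pers} applies. At the origin, the eigenvalues converge to those of the reduced system or, after multiplication by $\ep$, to those of $\partial_BG(0,0)$.
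\end{proof}

The fast equations will often have the form
\begin{equation}\label{neuron}
\ep\dot B=\zeta-B+gw|B|^2B,\qquad w\ge0.
\end{equation}
Put $s=w|B|^2$. Since $\re g<0$, the modulus $|B|\,|1-gs|$ increases with $|B|$, so \eqref{neuron} has exactly one rest point for each $\zeta\in\C$. The real Jacobian of the right side has trace $-2+4s\re g<0$ and determinant $|1-2gs|^2-|g|^2s^2>0$. Thus the rest point is Hurwitz and depends smoothly on $\zeta$.

\begin{lemma}\label{hopf}
If a basic network has $\mathbf{(P)}$, then some patch model satisfies $\mathbf{(Q_1)}$ and $\mathbf{(Q_2)}$. Its graph is that of the network with one leaf attached to each vertex.
\end{lemma}

\begin{proof}
The substitution $A_j=\sqrt{\theta_j/w_j}\,a_j$ turns \eqref{net} into
\begin{equation}\label{net2}
\dot a_j=(Ja)_j+g|a_j|^2a_j,
\end{equation}
where $J$ is Hurwitz and $J_{jk}=\kappa L_{jk}$ with $L_{jk}\ge0$ for $j\ne k$. With $\rho_j=\theta_j^2/w_j$ we have $\rho_jL_{jk}=\rho_kL_{kj}$. For a real number $\sigma$, define real $c_j,\beta_j$ by
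\begin{equation}\label{cb}
\kappa\Bigl(i\beta_j-c_j-\sum_{k\ne j}L_{jk}\Bigr)=J_{jj}+i\sigma .
\end{equation}
Since $\re(i/\kappa)=-\pi/2$, we can fix $\sigma$ so large that all $c_j>0$. For small $\delta>0$ consider
\begin{equation}\label{fam}
\begin{aligned}
\dot\xi_j&=\delta\sum_{k\ne j}L_{jk}(\xi_k-\xi_j)+\delta c_j(\eta_j-\xi_j)+\Bigl(\frac\pi2+\delta\beta_j\Bigr)\xi_j[1-\xi_j(t-1)],\\
\dot\eta_j&=\delta^2(\xi_j-\eta_j)+\eta_j[1-\eta_j(t-1)].
\end{aligned}
\end{equation}
This has the form \eqref{patch}, with weights $\rho_j$ for $\xi_j$ and $\rho_jc_j/\delta$ for $\eta_j$.

\emph{Proof of $\mathbf{(Q_2)}$.} At $\delta=0$ the equations decouple. Each $\eta_j=1$ is linearly stable. Each $x=\xi_j-1$ solves
\[
\dot x=-\frac\pi2x(t-1)-\frac\pi2x(t)x(t-1).
\]
The characteristic function $P(z)=z+\frac\pi2e^{-z}$ has the simple zeros $\pm i\pi/2$, its other zeros lie in the open left half-plane, and $P'(i\pi/2)=1/\kappa$. In the normal form coordinate $a$ on the centre manifold,
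\[
x=a+\bar a+x_2a^2+\bar x_2\bar a^2+x_0|a|^2+O(|a|^3),\qquad x(t-1)=-ia+i\bar a+O(|a|^2).
\]
The quadratic terms give $x_0=0$ and $P(i\pi)x_2=i\pi/2$, so $x_2=(2-i)/5$. The coefficient of $a^2\bar a$ in $-\frac\pi2x(t)x(t-1)$ is then $\frac\pi2(1-i)x_2=\frac\pi{10}(1-3i)$. Multiplying it by $\kappa$ gives the cubic coefficient $g$ of the normal form.

We apply the centre manifold and normal form theorems with the parameter $\delta$ \cite{FM,HVL}. By \eqref{cb}, the terms of order $\delta$ in \eqref{fam} contribute $\delta(J+i\sigma)a$. So the equation on the $2N$-dimensional centre manifold is
\[
\dot a_j=i\Bigl(\frac\pi2+\delta\sigma\Bigr)a_j+\delta(Ja)_j+g|a_j|^2a_j+O\bigl(|a|^4+\delta|a|^2+\delta^2|a|\bigr).
\]
Put $a(t)=\sqrt\delta\,e^{i(\pi/2+\delta\sigma)t}\hat a(\delta t)$. Then $\hat a$ solves \eqref{net2} up to an error that is $O(\sqrt\delta)$, together with its derivative in $\hat a$, on bounded sets. Let $\delta\to0$ along the sequence for which $\pi/(2\delta)+\sigma\in2\pi\mathbb Z$. Then the rescaled time-$1/\delta$ map converges in $C^1$ to the time-one map of \eqref{net2}, and so it carries $\cG$.

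The rates along the centre manifold are $O(\delta)$, whereas it attracts at a rate independent of $\delta$. The resulting manifold is therefore normally attracting in the whole phase space. It lies within $O(\sqrt\delta)$ of $\mathbf1$ and does not contain $\mathbf1$. This proves $\mathbf{(Q_2)}$.

\emph{Proof of $\mathbf{(Q_1)}$.} Suppose that, along a sequence $\delta\to0$, there are delays $s\in[0,1]$ and characteristic roots $z$ with $\re z\ge0$ and $\im z\ge0$. These roots are bounded. At $\delta=0$ the only such pair is $(s,z)=(1,i\pi/2)$, so $(s,z)$ converges to it. Let $(x,\eta)$ be an eigenvector. The second equation in \eqref{fam} gives $\eta=O(\delta^2|x|)$, and the first gives
\[
\Bigl(z+\frac\pi2e^{-zs}\Bigr)x=\frac\delta\kappa\,[J+i\sigma+o(1)]\,x .
\]
Let $z_0(s)$ be the zero of $z+\frac\pi2e^{-zs}$ near $i\pi/2$. The scalar factor on the left equals $(z-z_0(s))(\kappa^{-1}+o(1))$. Along a subsequence, $(z-z_0(s))/\delta$ thus converges to an eigenvalue of the Hurwitz matrix $J+i\sigma$. Since $\re z_0(s)\le0$, we get $\re z<0$, a contradiction.
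\end{proof}

Two oscillators suffice for bistability. In the next example the second one damps small oscillations of the first, but saturates before it can damp large ones.

\begin{lemma}\label{two}
For large $w$ and then small $\ep>0$, the basic network
\begin{equation}\label{abs}
\begin{aligned}
\dot A_1&=A_1+3\kappa A_2+g|A_1|^2A_1,\\
\ep\dot A_2&=3\kappa A_1-A_2+gw|A_2|^2A_2
\end{aligned}
\end{equation}
has $\mathbf{(P)}$ with $\cG=\operatorname{Diff}(S^1)$. The invariant circle is an orbit of the rotations $A\mapsto e^{i\vartheta}A$, and $A_1\ne0$ on it.
\end{lemma}

\begin{proof}
The second equation has the form \eqref{neuron}. Let $A_2=h_w(A_1)$ be its rest point. The reduced equation is
\begin{equation}\label{red}
\dot A_1=A_1+g|A_1|^2A_1+3\kappa h_w(A_1).
\end{equation}
For every $w$, its linearization at the origin is multiplication by $1+9\kappa^2$, and
\[
\re(1+9\kappa^2)=1-\frac{9(\pi^2/4-1)}{(1+\pi^2/4)^2}<-0.09 .
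\]
The function $k=w^{1/3}h_w$ solves $w^{-1/3}k-g|k|^2k=3\kappa A_1$, and $k\mapsto|k|^2k$ is a diffeomorphism of $\C\setminus\{0\}$. Hence $h_w\to0$ in $C^1$ on compact subsets of $\C\setminus\{0\}$ as $w\to\infty$. The limit equation $\dot A_1=A_1+g|A_1|^2A_1$ has the normally attracting circle $|A_1|^2=-1/\re g$. So \eqref{red} has $\mathbf{(P)}$ for large $w$, and Lemma \ref{fast} gives $\mathbf{(P)}$ for \eqref{abs}.

Small rotations map the invariant circle to invariant sets in the neighbourhood that it attracts. It is therefore invariant under all rotations, and so it is a single orbit of them.
\end{proof}

\begin{theorem}\label{Tper}
Let $D\subset\R^n$ be any bounded connected smooth domain.
\begin{enumerate}
\item[(i)] If $n\ge1$, there are $m\in C^\infty(\overline D)$ and $\tau<\tau_0$ such that \eqref{het} has a nonconstant, positive, orbitally exponentially stable time-periodic solution.
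\item[(ii)] If $n\ge2$, the same holds for \eqref{const}, for some perforation $\Omega$ of $D$, some $\la>0$ and some $\tau<\tau_0$.
\end{enumerate}
In both cases the positive steady state is linearly stable for all delays in $[0,\tau]$, but is not globally attractive at the delay $\tau$.
\end{theorem}

\begin{proof}
Lemmas \ref{hopf} and \ref{two} give a patch model with $\mathbf{(Q_1)}$ and $\mathbf{(Q_2)}$ whose graph is a path with four vertices. Theorem \ref{transfer} gives an exponentially attracting invariant circle of positive solutions. It contains no rest point, since the positive steady state is unique. Hence it is a periodic orbit.
\end{proof}

\section{Arbitrary dynamics below the threshold}

We first remove the restrictions on the phases of the couplings and on the graph.

\begin{lemma}\label{planar}
If some network has $\mathbf{(P)}$, then some basic network with a planar graph has $\mathbf{(P)}$.
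\end{lemma}

\begin{proof}
Let $R$ be a complex symmetric matrix with $-R$ Hurwitz, and let $U$ be any matrix of suitable size. Add new vertices with $\theta_j=\ep$ and $w_j=0$, and replace $S$ by
\begin{equation}\label{schur}
\begin{pmatrix}S-U^TR^{-1}U&U^T\\U&-R\end{pmatrix}.
\end{equation}
The fast variables have the rest point $R^{-1}UA$, and the reduced system is the original network. By Lemma \ref{fast}, this operation preserves $\mathbf{(P)}$ for small $\ep$. We use it in three ways.

\emph{Subdividing an edge $jk$.} Add one vertex with $R=1$, joined only to $j$ and $k$, with $U_jU_k=S_{jk}$. The old edge disappears. Draw the graph in the plane with finitely many double crossings. After enough subdivisions, each edge is crossed at most once, the crossed edges are pairwise disjoint, and no edge joins endpoints of two different crossed edges.

\emph{Removing a crossing of the edges $13$ and $24$.} Add one vertex at the crossing, with $R=1$, $U_1U_3=S_{13}$ and $U_2U_4=S_{24}$. The two edges disappear. The new edges are the four spokes and the cycle $12,23,34,41$, and the cycle can be drawn alongside the spokes without crossings. Doing this at every crossing gives a planar graph.

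\emph{Making an edge $jk$ basic.} After a small perturbation of $S_{jk}$ we may assume that $\kappa^3/S_{jk}\notin(-\infty,0]$. For small $s>0$, let $r$ be the square root of $\kappa^3/S_{jk}+\kappa^2s^2$ with positive real part. Add two vertices, one joined to $j$ and the other to $k$, each with coupling $\kappa s^{-1/2}$, and take
\[
R=\begin{pmatrix}r&-\kappa s\\-\kappa s&r\end{pmatrix}.
\]
Then $-R$ is Hurwitz for small $s$, and $(U^TR^{-1}U)_{jk}=\kappa^3/(r^2-\kappa^2s^2)=S_{jk}$. So the edge is replaced by a path of three edges whose couplings are positive multiples of $\kappa$. This preserves planarity.

Apply the last operation to every edge of the planar graph, and then replace each $w_j=0$ by a small positive number.
\end{proof}

Next we identify a large class of systems that networks can imitate. A polynomial in $(A,\bar A)$ has \emph{bidegree} $(a,b)$ if it is homogeneous of degree $a$ in $A$ and of degree $b$ in $\bar A$. We write $\partial_A$ for the gradient in $A$ with $\bar A$ held fixed.

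\begin{lemma}\label{grad}
Let $\mathcal H$ be the sum of a polynomial of bidegree $(2,0)$ and a polynomial of bidegree $(3,1)$. If $\dot A=\partial_A\mathcal H$ has $\mathbf{(P)}$, then some network has $\mathbf{(P)}$.
\end{lemma}

\begin{proof}
The polynomials $\overline{(v^TA)}(v^TA)^3$, $v\in\C^N$, span those of bidegree $(3,1)$. Indeed, a linear functional that annihilates all of them defines a polynomial in $(v,\bar v)$ that vanishes identically, so the functional is zero. Replacing $v$ by $\zeta v$ multiplies such a polynomial by $|\zeta|^2\zeta^2$, which can be any complex number. Hence there are a symmetric matrix $S$ and finitely many vectors $v_l$ such that
\[
\partial_A\mathcal H=SA+g\sum_l|v_l^TA|^2(v_l^TA)\,v_l .
\]
Consider the network
\[
\begin{aligned}
\dot A&=\Bigl(S-K^2\sum_lv_lv_l^T\Bigr)A+K\sum_lB_lv_l,\\
\ep\dot B_l&=Kv_l^TA-B_l+gK^{-4}|B_l|^2B_l .
\end{aligned}
\]
The fast equations have the form \eqref{neuron}. As $K\to\infty$, their rest points satisfy
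\[
B_l=Kv_l^TA+gK^{-1}|v_l^TA|^2v_l^TA+O(K^{-3})
\]
in $C^1$ on bounded sets. The reduced vector field is therefore $\partial_A\mathcal H+O(K^{-2})$. Fix $K$ large and apply Lemma \ref{fast}.
\end{proof}

From now on, let $f$ be a smooth vector field on a closed connected manifold $M$, with time-one map $\Phi$. Let $\cG$ be any open $C^1$-neighbourhood of $\Phi\times\mathrm{id}$ in the diffeomorphisms of $M\times S^1$.

\begin{lemma}\label{univ}
There is a polynomial $\mathcal H$ as in Lemma \ref{grad} such that $\dot A=\partial_A\mathcal H$ has $\mathbf{(P)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a quadratic vector field.} Embed $M$ in a Euclidean space, and let $\varpi$ be the nearest point projection onto $M$. For large $C$, the manifold $M$ is normally attracting for the time-one map of $\dot x=f(\varpi x)-C(x-\varpi x)$. Approximate this field in $C^1$ near $M$ by a polynomial field.

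For each monomial $x^\alpha$ with $|\alpha|\ge2$, up to the degree of this field, write $x^\alpha=x^{\alpha'}x_j$. Introduce a fast variable by $\ep\dot x_\alpha=-x_\alpha+x_{\alpha'}x_j$, where $x_{\alpha'}$ means the original coordinate if $|\alpha'|=1$. Replace $x^\alpha$ by $x_\alpha$ in the polynomial field. The fast system is triangular and Hurwitz. By Lemmas \ref{pers} and \ref{fast}, we obtain a real quadratic system
\begin{equation}\label{quad}
\dot x=F(x)=F_0+F_1x+F_2(x,x),\qquad x\in\R^d,
\end{equation}
with $F_2$ symmetric and bilinear. Its time-one map has a normally attracting manifold $M'$, on which it is conjugate to a diffeomorphism as $C^1$-close to $\Phi$ as we wish.

\emph{Step 2: a reference oscillator.} Multiplying $A_2$ by $\sqrt\ep$ puts \eqref{abs} in the form $\dot Z=\partial_Z\mathcal H_0$, $Z\in\C^2$, with $\mathcal H_0$ as in Lemma \ref{grad}. The flow on the invariant circle $O$ is a uniform rotation. Adding a suitable imaginary multiple of $Z^TZ$ to $\mathcal H_0$ makes $O$ a normally attracting circle of rest points, and leaves the origin Hurwitz. Let $z$ be the constant multiple of $Z_1$ for which $|z|=1$ on $O$.

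\emph{Step 3: the full system.} Let $A=(Z,A',A'')\in\C^2\times\C^d\times\C^d$, and put
\[
X=\frac{A'+iA''}{\sqrt2},\qquad Y=\frac{A'-iA''}{\sqrt2}.
\]
In these coordinates $\dot A=\partial_A\mathcal H$ becomes
\[
\dot Z=\partial_Z\mathcal H,\qquad\dot X=\partial_Y\mathcal H,\qquad\dot Y=\partial_X\mathcal H.
\]
For large $K$ take
\[
\mathcal H=K\mathcal H_0(Z)+Y^T\bigl[-K(X-z^2\bar X)+zF_0+F_1X+\bar zF_2(X,X)\bigr].
\]
Every term has bidegree $(2,0)$ or $(3,1)$. The equations are
\begin{equation}\label{XYZ}
\begin{aligned}
\dot Y&=\bigl[-K+F_1+2\bar zF_2(X,\cdot)\bigr]^TY,\\
\dot Z&=K\partial_Z\mathcal H_0+O(|Y|),\\
\dot X&=-K(X-z^2\bar X)+zF_0+F_1X+\bar zF_2(X,X).
\end{aligned}
\end{equation}
The linearization at the origin is block triangular. Its diagonal blocks are $-K+F_1^T$, $K$ times the Hurwitz matrix of Step 2, and $-K+F_1$. So it is Hurwitz for large $K$.

The set $\mathcal W=\{Y=0,\ Z\in O,\ X=zx,\ x\in\R^d\}$ is invariant. On it $Z$ is constant and $x$ solves \eqref{quad}. Thus $\mathcal W$ contains a copy of $M'\times S^1$ which is normally attracting within $\mathcal W$, avoids the origin, and has its time-one map in $\cG$ up to conjugacy.

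Along this copy, the linearization of \eqref{XYZ} modulo the tangent space of $\mathcal W$ is again block triangular. Its variables are $Y$, the component of $Z$ normal to $O$, and $\im(\bar zX)$. The first diagonal block is $-K+DF(x)^T$, and the third is $-2K+DF(x)$. The second is $K$ times a fixed Hurwitz matrix. Since $DF$ is bounded on $M'$, the transverse exponents tend to $-\infty$ as $K\to\infty$, while the rates within $\mathcal W$ do not depend on $K$. For large $K$, the manifold $M'\times S^1$ is therefore normally attracting in the whole space.
\end{proof}

\begin{theorem}\label{Tall}
Let $n\ge2$, and let $D\subset\R^n$ be any bounded connected smooth domain. Let $\Phi$ be the time-one map of any smooth flow on a closed connected manifold $M$, and let $\cG$ be any open $C^1$-neighbourhood of $\Phi\times\mathrm{id}$ on $M\times S^1$. Then \eqref{const} realizes $\cG$ below the threshold for some perforation $\Omega$ of $D$ and some $\la,\tau>0$. So does \eqref{het} for some $m\in C^\infty(\overline D)$ and $\tau>0$.

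In particular, for some $\tau<\tau_0$ each equation can have an exponentially attracting invariant manifold of positive solutions with positive topological entropy, and with arbitrarily large dimension.
\end{theorem}

\begin{proof}
Lemmas \ref{univ}, \ref{grad} and \ref{planar} give a basic planar network with $\mathbf{(P)}$. Attaching leaves preserves planarity, so Lemma \ref{hopf} and Theorem \ref{transfer} prove the first two assertions.

For the last one, take the geodesic flow on the unit tangent bundle of a closed hyperbolic manifold of any dimension at least two. Then $\Phi\times\mathrm{id}$ is partially hyperbolic with a nontrivial uniformly expanding bundle. This is a $C^1$-open condition, so we may assume that it holds throughout $\cG$. The entropy of such a diffeomorphism is at least the growth rate of its unstable volumes \cite{HHW}, which is positive.
\end{proof}

These results are consistent with the supercritical bifurcation in \cite{BH,CLW}. There the habitat is fixed, and the distance to the principal eigenvalue is small compared with the gap to the second eigenvalue. Here several eigenvalues lie within $O(1/\tau)$ of the principal one. Our construction needs freedom in $\Omega$ or in $m$. It does not decide whether Wright's conjecture extends to \eqref{const} on an interval or a convex domain, or to the no-flux problem with constant coefficients.

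\end{document}
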